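# Moving mirrors: semilinear mixed problems in all obtuse triangles and in convex cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $\Delta u+f(u)=0$, with $f$ locally Lipschitz, in a triangle with one Dirichlet side and two Neumann sides meeting at an obtuse angle. We prove that $u$ is always strictly monotone in the direction normal to the longer Neumann side. This settles the case left open by Li and Yao. We also confine the maximum points to an explicit segment that does not depend on $f$. The proofs rest on a two-point form of the moving plane method, valid in every convex cone of $\mathbb R^N$. The same method gives the Gidas–Ni–Nirenberg theorem in spherical sectors of arbitrary convex cones, and locates the maximum in simplices with non-obtuse Neumann dihedral angles.

## 1. Introduction

Let $\Sigma\subsetneq\mathbb R^N$, $N\ge2$, be a nonempty open convex cone with vertex $O=0$. Let $G$ be a nonempty, bounded, relatively open subset of $\overline\Sigma$, and put
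$$\Omega=G\cap\Sigma,\qquad \Gamma_N=G\cap\partial\Sigma,\qquad \Gamma_D=\overline G\setminus G .$$
For a locally Lipschitz function $f$ we consider
$$\Delta u+f(u)=0\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad \partial_nu=0\ \text{ on }\Gamma_N. \tag{1}$$

Solutions are continuous on $\overline G$ and of class $H^1$ near each point of $G$. They satisfy $\int\nabla u\cdot\nabla\varphi=\int f(u)\varphi$ for all $\varphi\in H^1(\Sigma)$ with compact support in $G$. Classical solutions in a triangle qualify, because a vertex has zero capacity. Every solution lies in $C^2(\Omega)\cap W^{3,N}_{\rm loc}(\Omega)$, and its even reflection across a flat part of $\Gamma_N$ has the same regularity.

### Previous results

Let $\Omega=OAB$ be a triangle with $\Gamma_D=AB$ and angles $\gamma,\alpha,\beta$ at $O,A,B$. Assume $\alpha\ge\beta$, so that $OB$ is the longer Neumann side.

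If $\gamma\le\pi/2$ or $\alpha=\beta$, Li and Yao [LY, Theorems 1.2 and 1.3] proved that $u$ is monotone in the direction normal to $AB$, with its maximum at $O$. For $\gamma>\pi/2$ they proved monotonicity in the direction normal to $OB$, and showed that the maximum is at $O$ only if $\alpha=\beta$, under the condition
$$\alpha\ge\min\{\pi/4,\ 2\alpha+2\beta-\pi/2\} \tag{2}$$
[LY, Theorem 1.4]. They state the remaining case, which includes $(\alpha,\beta)=(40^\circ,30^\circ)$, as open. Without (2), these conclusions were known for the first eigenfunction [LY, Theorem 1.5]; see also Hatcher [Ha].

Bucur and Fragalà [BF] treat the torsion function and the first eigenfunction in convex curvilinear sectors with three non-obtuse angles. They prove concavity properties, deduce that the maximum is at $O$, and ask about higher dimensions.

For $\Omega=\Sigma\cap B_R$, radial symmetry is due to Berestycki and Pacella [BP] in the plane. For general convex cones with $N\ge3$, the result of [DPV] requires $f\ge0$. See [CPP] for an account, and for counterexamples in nonconvex cones. Particular symmetric domains are treated in [CY, YCL, Y].

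### New results

**Theorem 1.** *Let $u$ solve (1) in a triangle $OAB$ with $\gamma>\pi/2$ and $\alpha\ge\beta$. Let $n_2$ be the inner unit normal to $OB$.*

*(a) $\partial_{n_2}u<0$ in $\Omega$. On the open side $OA$, the derivative of $u$ in the direction from $O$ to $A$ is negative.*

*(b) All maximum points of $u$, and all critical points in $G\setminus\{O\}$, lie on $OB$ within distance*
$$\rho=\frac{|OB|}{2}\Big(1-\frac{\sin2\beta}{\sin2\alpha}\Big)$$
*of $O$.*

*(c) $O$ is a local maximum point if and only if $\alpha=\beta$. If $\alpha>\beta$, then $n_2$ is the only unit vector $e$ with $\partial_eu\le0$ in $\Omega$.*

*(d) Suppose that $\alpha>\beta$, $f\in C^1$, and $u$ is semistable, meaning that $\int_\Omega(|\nabla\varphi|^2-f'(u)\varphi^2)\ge0$ for all $\varphi\in H^1(\Omega)$ vanishing on $\Gamma_D$. Then $u$ has exactly one critical point in $G\setminus\{O\}$, and it is a nondegenerate maximum.*

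Thus (2) is unnecessary. Combined with the non-obtuse case of [LY], this shows that for every triangle and every $f$, the maximum is at $O$ exactly when $\gamma\le\pi/2$ or $\alpha=\beta$.

The bound in (b) appears to be new even for eigenfunctions. Since $\sin2\alpha-\sin2\beta=2|\cos\gamma|\sin(\alpha-\beta)$, it vanishes in both borderline cases $\gamma=\pi/2$ and $\alpha=\beta$. Part (a) extends to curved, possibly nonconvex, Dirichlet boundaries (Proposition 8). We do not know whether (d) holds without semistability.

**Theorem 2.** *Let $u$ solve (1) in dimension $N\ge2$.*

*(a) If $\Sigma$ is any convex cone and $G=\overline\Sigma\cap B_R$, then $u$ is radial and strictly decreasing in $|x|$.*

*In (b) and (c), assume also that $u>0$ on $\Gamma_N$.*

*(b) Let $\Sigma=\{z:z\cdot m>c_0|z|\}$ with $|m|=1$ and $0<c_0<1$. Suppose that $y\in G$ whenever $x\in\overline G$, $y\in\overline\Sigma$, $|y|<|x|$ and $y\cdot m<x\cdot m$. (An example is $G=\overline\Sigma\cap\{z\cdot m<1\}$.) Then $u$ is axially symmetric and strictly decreasing in the direction $m$.*

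*(c) Let $\Omega$ be a simplex and $\Gamma_D$ the facet opposite $O$. Suppose that the Neumann facets meet pairwise at angles at most $\pi/2$. Then $u$ decreases strictly along every ray from $O$, so $O$ is its only maximum point. If the foot of the altitude from $O$ is in the relative interior of $\Gamma_D$, then also $\partial_\nu u<0$ in $\Omega$, where $\nu$ is the outer normal to $\Gamma_D$.*

Positivity on $\Gamma_N$ is automatic if $f(0)\ge0$, by the weak Harnack inequality up to the Neumann boundary. Part (a) needs no sign condition on $f$ and no smoothness of $\Sigma$.

### Method

We compare $u(x)$ and $u(y)$ simultaneously for all pairs whose bisecting hyperplane, or *mirror*, lies in a given family. The family is chosen to be preserved when $x$ or $y$ is pushed inward from the Neumann boundary.

This idea comes from mirror couplings of reflected Brownian motions, used for linear problems in [BK, BB, AB]. Invariance under tangential projections appears in [At], and two-point maximum principles in [IL, AC]. We combine these ideas with the continuation argument of [GNN, BN]. In a convex cone, a push never brings the mirror closer to the vertex, so this distance can serve as the moving plane parameter.

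## 2. The mirror principle

Fix $R$ with $G\subset B_R$, and let $L$ be a Lipschitz constant for $f$ on $[0,\max u]$. If $v$ is the derivative of $u$ along a translation or a rotation, then $|\Delta v|\le L|v|$ a.e. Hence the strong maximum principle and unique continuation apply to $v$.

Let $\Sigma^*=\{P:P\cdot z\ge0\text{ for all }z\in\Sigma\}$. Call $x\in\partial\Sigma$ *regular* if $\Sigma$ has a unique supporting hyperplane at $x$. Almost every boundary point is regular. The inner unit normal at a regular point satisfies $n(x)\in\Sigma^*$ and $n(x)\cdot x=0$. Fix $q$ with $B_1(q)\subset\Sigma$. Then $q\cdot n\ge1$ for every unit vector $n\in\Sigma^*$.

For $x,y\in\overline\Sigma$ with $|x|>|y|$, put
$$d=|x-y|,\quad \xi=\frac{x-y}{d},\quad s=\frac{|x|^2-|y|^2}{2},\quad p=\frac sd,\quad P(x,y)=\frac{x-y}{s}=\frac{\xi}{p}.$$
The mirror of $(x,y)$ is $\{z:\xi\cdot z=p\}=\{z:P\cdot z=1\}$, so $P$ depends only on the mirror.

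Write $\partial^x=n(x)\cdot\nabla_x$ when $x$ is regular, and $\partial^y=n(y)\cdot\nabla_y$ when $y$ is regular. The two properties of the normal give
$$\begin{aligned}
&\partial^xs=0,&&\partial^xd\le0,&&\partial^xP=n(x)/s,&&P\cdot n(x)\le0,\\
&\partial^ys=0,&&\partial^yd\le0,&&\partial^yP=-n(y)/s,&&P\cdot n(y)\ge0.
\end{aligned}\tag{3}$$

We say that a closed convex set $C$ **accepts** a unit vector $v$ if either

- $C+tv\subset C$ for all $t\ge0$, or
- the orthogonal projection $\pi$ onto $v^\perp$ maps $C$ into itself.

If $C$ accepts $v$, the convex $C^{1,1}$ function $V_C=\operatorname{dist}(\cdot,C)^2$ satisfies
$$\nabla V_C(P)\cdot v\le0\qquad\text{whenever }P\cdot v\le0. \tag{4}$$
This is clear in the first case. In the second case $V_C\circ\pi\le V_C$, so the convex function $t\mapsto V_C(\pi P+tv)$ is minimal at $t=0$.

Let $K=K_1\cap\dots\cap K_J$, where each $K_j$ is closed, convex and contains $0$. A **$K$-pair** is a pair $(x,y)\in\overline G\times\overline\Sigma$ with $|x|>|y|$ and $P(x,y)\in K$. We impose two conditions.

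**(D)** Every $K$-pair has $y\in G$.

**(N)** If $(x,y)$ is a $K$-pair and $P(x,y)\in\partial K_j$, then $K_j$ accepts $n(x')$ for all regular $x'$ near $x$, and accepts $-n(y')$ for all regular $y'$ near $y$.

In (N), the requirement at $x$ is vacuous if $x\in\Sigma$, and likewise at $y$.

**Theorem 3.** *Let $u$ solve (1). Assume (D), (N), and one of the following:*

1. *every $P\in K$ is orthogonal to some nonzero vector of $\overline\Sigma$;*
2. *$K=\mathbb R^N$ and $G=\overline\Sigma\cap B_R$;*
3. *$u>0$ on $\Gamma_N$.*

*Then $u(x)\le u(y)$ for every $K$-pair. The inequality is strict if $x,y\in\Sigma$. In case 3 it is always strict.*

We first prove two lemmas.

**Lemma 4.** *Let $x_0\in\Gamma_N$. Let $\varphi$ be $C^{1,1}$ near $x_0$, with $\nabla\varphi\cdot n\ge c>0$ at all regular points near $x_0$. Then neither $u+\varphi$ nor $-u+\varphi$ has a local maximum at $x_0$ relative to $\overline\Sigma$.*

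*Proof.* Suppose that $\pm u+\varphi$ has one. Choose a linear function $\ell$ with $|\nabla\ell|=1$, $\ell\ge0$ on $\Sigma$ and $\ell(x_0)=0$. Put
$$\tilde\varphi=\varphi-\tfrac c2\ell+M\ell^2-|x-x_0|^2,$$
with $M$ so large that $\Delta\tilde\varphi\ge\sup|f(u)|$ a.e. near $x_0$.

For small $r$, we have $\tilde\varphi\le\varphi-|x-x_0|^2$ in $\overline\Sigma\cap B_r(x_0)\subset G$, and $\nabla\tilde\varphi\cdot n\ge0$ at the regular points of this set. Let $g=\pm u+\tilde\varphi$. On this set, the function $\eta=(g-g(x_0)+r^2/2)^+$ has compact support, and $\eta(x_0)>0$. Testing with $\eta$ gives
$$\int|\nabla\eta|^2=\int\big(\pm f(u)-\Delta\tilde\varphi\big)\eta-\int_{\partial\Sigma}\eta\,\nabla\tilde\varphi\cdot n\le0,$$
a contradiction. ∎

Put $W(x,y)=u(x)-u(y)$. For $x\ne y$, let $\sigma$ be the reflection exchanging $x$ and $y$, and define
$$\mathcal L\phi(x,y)=\Delta_z\big[\phi(z,\sigma z)\big]\Big|_{z=x}.$$
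This is a second-order operator whose coefficients are continuous off the diagonal. On functions of $x$ alone, or of $y$ alone, it is the Laplacian. Along the pairs $(z,\sigma z)$, the quantities $P,\xi,p$ are constant, while $d=2(\xi\cdot z-p)$ and $s=pd$. Therefore
$$\mathcal L\,g(d)=4g''(d),\qquad \mathcal L(s^2)=8p^2. \tag{5}$$

**Lemma 5.** *Assume (N), and let $(x_0,y_0)\in G\times G$ be a $K$-pair. Let $\phi$ be smooth near $(x_0,y_0)$, with $\partial^x\phi\ge0$ and $\partial^y\phi\ge0$ there. If $W+\phi$ has a local maximum among $K$-pairs at $(x_0,y_0)$, then*
$$\mathcal L\phi(x_0,y_0)\le L\,|W(x_0,y_0)|.$$

*Proof.* Let $V=\sum_jV_{K_j}$. Let $\mathcal U\subset G\times G$ be a small compact neighbourhood of $(x_0,y_0)$ in $\overline\Sigma\times\overline\Sigma$. If $P(x_0,y_0)$ is interior to $K_j$, then $V_{K_j}(P)$ vanishes near $(x_0,y_0)$. For the other indices we use (N), (3) and (4). Thus $\partial^x[V(P)]\le0$ and $\partial^y[V(P)]\le0$ in $\mathcal U$.

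Let $(x_k,y_k)$ maximize over $\mathcal U$ the function
$$\Phi_k=W+\phi-|x-x_0|^4-|y-y_0|^4+\tfrac1k\,q\cdot(x+y)-kV(P).$$
Since $\Phi_k(x_k,y_k)\ge\Phi_k(x_0,y_0)$, the numbers $kV(P(x_k,y_k))$ are bounded. So every limit point of the sequence is a $K$-pair. Local maximality and the quartic terms then force $(x_k,y_k)\to(x_0,y_0)$.

At regular $x$ we have $(x_0-x)\cdot n(x)\ge0$, and similarly for $y$. Hence $\partial^x(\Phi_k-W)\ge1/k$ and $\partial^y(\Phi_k-W)\ge1/k$. Lemma 4, applied in each variable, shows that $x_k,y_k\in\Omega$ for large $k$.

Let $\sigma_k$ exchange $x_k$ and $y_k$. The function $z\mapsto\Phi_k(z,\sigma_kz)$ has an interior local maximum at $x_k$, and its term $kV(P)$ is constant. Taking the Laplacian gives
$$-f(u(x_k))+f(u(y_k))+\mathcal L\phi(x_k,y_k)\le o(1).$$
Now let $k\to\infty$. ∎

### Proof of Theorem 3

A closed ball centred at $0$ accepts every unit vector, so $K\cap\overline B_r$ also satisfies (D) and (N). Let $S_r$ be the set of $K$-pairs with $|P|\le r$.

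Since $|P|\ge2/(|x|+|y|)>1/R$, the set $S_r$ is empty for $r\le1/R$. Since $d\le rs$ on $S_r$, the compact set $\overline{S_r}$ consists of $S_r$ and of diagonal points. At diagonal points, $W=s=0$.

**Step 1. If $W\le0$ on $S_r$, then $W<0$ on $S_r\cap(\Sigma\times\Sigma)$. In case 3, $W<0$ on all of $S_r$.**

*Cases 1 and 2.* Suppose that $W(x,y)=0$ for a pair in $S_r\cap(\Sigma\times\Sigma)$. Let $P,p,\xi,\sigma$ belong to this pair, and set
$$E=\{z\in\Sigma:P\cdot z>1,\ \sigma z\in\Sigma\},\qquad E_0=\{z\in E\cap\overline G:u(z)=u(\sigma z)\}.$$
The set $E$ is open and convex, and $E_0$ is nonempty and closed in $E$. If $z\in E_0$, then $\sigma z\in\Omega$ by (D). Hence $u(z)>0$ and $z\in\Omega$. Near $z$, the function $w=u-u\circ\sigma$ satisfies $w\le0$ and $|\Delta w|\le L|w|$. By the strong maximum principle, $E_0$ is open. Thus $E=E_0\subset\Omega$.

In case 1, take a nonzero $v\in\overline\Sigma$ orthogonal to $P$. Then $E$ contains the ray $x+[0,\infty)v$, although $\Omega$ is bounded. This is a contradiction.

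In case 2, each $z\in E$ is a local maximum point of $u$ on the hypersurface $\{x':p(x',\sigma z)=p\}$. The normal to this hypersurface at $z$ is parallel to $z-p\xi\ne0$, so $\nabla u(z)$ is also parallel to $z-p\xi$. Therefore all derivatives of $u$ along rotations about the point $p\xi$ vanish in $E$. By unique continuation they vanish in $\Omega$. Take $z_0\in\Sigma\cap\partial B_R$ not parallel to $\xi$. Since $p>0$, an orbit of one of these rotations enters $\Omega$ from $z_0$. Along it $u=u(z_0)=0$, a contradiction.

*Case 3.* Suppose that $Z=S_r\cap\{W=0\}$ is nonempty, and let $\mu=\max_Zs^2>0$. Let $\zeta_\varepsilon$ maximize $W+\varepsilon s^2$ on $\overline{S_r}$. Then
$$0\le-W(\zeta_\varepsilon)\le\varepsilon\big(s(\zeta_\varepsilon)^2-\mu\big).$$
So along a sequence $\varepsilon\downarrow0$, the points $\zeta_\varepsilon$ converge to some $(x,y)\in Z$ with $s^2=\mu$. It follows that $|W(\zeta_\varepsilon)|=o(\varepsilon)$.

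By (D) we have $y\in G$, so $u(x)=u(y)>0$ and $x\in G$. Hence $\zeta_\varepsilon\in G\times G$ for small $\varepsilon$ in the sequence. Lemma 5 with $\phi=\varepsilon s^2$, together with (5) and $p\ge1/r$, gives $8\varepsilon/r^2\le o(\varepsilon)$. This is a contradiction.

**Step 2. If $W<0$ on $S_r\cap(\Sigma\times\Sigma)$, then $W\le0$ on $S_{r'}$ for some $r'>r$.**

The function $h_0(z)=\min\{n\cdot z:n\in\Sigma^*,\ |n|=1\}$ is concave and $1$-Lipschitz. It is positive in $\Sigma$ and zero on $\partial\Sigma$, and $h_0(z+tq)\ge h_0(z)+t$ for $t\ge0$.

For $0<\delta\le1$, let $h$ be $\delta$ plus a mollification of $h_0$ at scale $\delta$. Then $h$ is smooth and concave, and
$$h_0\le h\le h_0+2\delta,\qquad |q|^{-1}\le|\nabla h|\le1.$$
Put $\kappa=(4R|q|+6)^{-1}$ and
$$\psi=1-\kappa\,q\cdot(x+y)-\kappa\delta\Big[\exp\!\big(-\tfrac d\delta\big)+\exp\!\big(-\tfrac{h(x)}\delta\big)+\exp\!\big(-\tfrac{h(y)}\delta\big)\Big].$$
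On $\overline G\times\overline G$ we have $\frac12\le\psi\le\frac32$. From (3), $q\cdot n\ge1$ and $|\nabla h|\le1$, we get $\partial^x\psi\le0$ and $\partial^y\psi\le0$.

By (5) and the concavity of $h$, each exponential contributes a nonnegative term to $-\mathcal L\psi$, and
$$-\mathcal L\psi\ge\frac{\kappa\exp(-3)}{\delta|q|^2}\qquad\text{wherever }\min\{d,h_0(x),h_0(y)\}\le\delta. \tag{6}$$
Fix $\delta$ so small that this lower bound exceeds $2L$.

The compact sets $S_{r'}\cap\{\min\{d,h_0(x),h_0(y)\}\ge\delta\}$ decrease to a subset of $S_r\cap(\Sigma\times\Sigma)$ as $r'\downarrow r$. Hence $W<0$ on this set for some $r'>r$.

Suppose that $W>0$ somewhere on $S_{r'}$. Then $\lambda=\max_{\overline{S_{r'}}}W/\psi$ is positive. At a maximum point $W>0$, so this point belongs to $S_{r'}\cap(G\times G)$ and (6) applies there. Lemma 5 with $\phi=-\lambda\psi$ yields
$$2L\lambda<-\lambda\mathcal L\psi\le LW=L\lambda\psi\le\tfrac32L\lambda,$$
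a contradiction.

**Step 3. Conclusion.**

Let $r_*=\sup\{r:W\le0\text{ on }S_r\}\ge1/R$, and suppose that $r_*<\infty$. Take $(x,y)\in S_{r_*}$. For $0<t<d$, the pair $(x,y+t\xi)$ has $P=\xi/(p+t/2)$. This vector lies in $K$ and has norm less than $r_*$. Letting $t\downarrow0$ gives $W(x,y)\le0$. Steps 1 and 2 now contradict the definition of $r_*$.

So $r_*=\infty$, and Step 1 gives the strict inequalities. ∎

### Two auxiliary facts

**Lemma 6.** *Let $e\in\overline\Sigma$ be a unit vector and $c\ge0$. If $\partial_eu\le0$ in $U=\Omega\cap\{z\cdot e>c\}$, then $\partial_eu<0$ in $U$. If moreover $N=2$ and $e\in\partial\Sigma$, then $\partial_eu(te)<0$ whenever $t>c$ and $te\in G$.*

*Proof.* If $\partial_eu(z)=0$ with $z\in U$, then $\partial_eu$ vanishes on the component of $U$ containing $z$. The ray $z+[0,\infty)e$ stays in that component until it reaches $\Gamma_D$. This gives $u(z)=0$, which is false. For the last claim, reflect $u$ evenly across the side near $te$ and apply the strong maximum principle to $\partial_eu$. ∎

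**Lemma 7.** *Let $\Sigma=\{z\cdot m>c_0|z|\}$ with $|m|=1$ and $0<c_0<1$. Put $C_\varepsilon=\{P:P\cdot m\ge\varepsilon|P|\}$. If $K\subset\overline B_r$ and $0<\varepsilon<\min\{(1-c_0^2)^{1/2},\,c_0/(rR)\}$, then a factor $K_j=C_\varepsilon$ satisfies (N).*

*Proof.* Every regular normal has $n\cdot m=(1-c_0^2)^{1/2}$. So it lies in the convex cone $C_\varepsilon$, which therefore accepts it. If a $K$-pair has $y\in\partial\Sigma$, then
$$P\cdot m\ge\frac{c_0(|x|-|y|)}{s}=\frac{2c_0}{|x|+|y|}\ge\frac{c_0}{R}>\varepsilon|P|,$$
so $P\notin\partial C_\varepsilon$. ∎

## 3. Obtuse sectors and triangles

Write $e_\theta=(\cos\theta,\sin\theta)$. Let $\Sigma$ be the sector $0<\theta<\gamma$, with $\pi/2<\gamma<\pi$. Put
$$\tau_1=e_0,\quad\tau_2=e_\gamma,\quad n_1=e_{\pi/2},\quad n_2=e_{\gamma-\pi/2},\quad m=e_{\gamma/2}.$$
The closed side $\Gamma_i=[0,\infty)\tau_i$ has inner normal $n_i$. We have $n_1\cdot n_2=-\cos\gamma>0$ and $n_1\cdot\tau_2=n_2\cdot\tau_1=\sin\gamma>0$. For every pair,
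$$x\in\Gamma_i\ \Rightarrow\ P\cdot n_i\le0,\qquad y\in\Gamma_i\ \Rightarrow\ P\cdot n_i\ge0. \tag{7}$$

**Proposition 8.** *Suppose that $y\in G$ whenever*
$$x\in\overline G,\quad y\in\overline\Sigma,\quad|y|<|x|,\quad(x-y)\cdot\tau_2\le0<(x-y)\cdot m. \tag{8}$$
*Then $u(x)\le u(y)$ for all pairs satisfying (8). Moreover, $u>0$ on $G$, $\partial_{n_2}u<0$ in $\Omega$, and $\partial_{\tau_1}u<0$ on $(G\cap\Gamma_1)\setminus\{O\}$.*

*Proof.* Let $K_1=\{P\cdot\tau_2\le0\}$ and $K=K_1\cap C_\varepsilon\cap\overline B_r$, with $\varepsilon$ as in Lemma 7 for $c_0=\cos(\gamma/2)$. Condition (D) holds by assumption. Condition (N) holds for $C_\varepsilon$ and $\overline B_r$.

The half-plane $K_1$ accepts $\pm n_2$ and $-n_1$. If a $K$-pair has $P\in\partial K_1$, then $P$ is a positive multiple of $n_2$. Hence $P\cdot n_1>0$, and $x\notin\Gamma_1$ by (7). So (N) holds for $K_1$.

Every $P\in K$ is orthogonal to some vector on the segment from $m$ to $\tau_2$. Thus case 1 of Theorem 3 applies. Any pair satisfying (8) is a $K$-pair if $r$ is large and then $\varepsilon$ is small. This proves the first claim.

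For $y\in G$ and small $t>0$, the point $x=y+tn_2$ lies in $\Omega$, and $(x,y)$ satisfies (8). Hence $u(y)>0$, and $\partial_{n_2}u\le0$ in $\Omega$. Taking $x=y+t\tau_1$ instead gives $\partial_{\tau_1}u\le0$ in $\Omega\cap\{z\cdot\tau_1>0\}$. Lemma 6 completes the proof. ∎

For the rest of this section, $\Omega$ is the triangle of Theorem 1, with $A\in\Gamma_1$ and $B\in\Gamma_2$. After scaling,
$$G=\overline\Sigma\cap\{\nu\cdot z<1\},\qquad \nu=e_{\pi/2-\alpha},\qquad \nu\cdot e_\theta=\sin(\theta+\alpha).$$

### Proof of Theorem 1(a)

If (8) holds, then $x-y=d\,e_\theta$ with $-(\alpha+\beta)/2<\theta\le\gamma-\pi/2$. Since $\alpha\ge\beta$, we have $0<\theta+\alpha<\pi/2$. Therefore $\nu\cdot y<\nu\cdot x\le1$, and Proposition 8 applies. ∎

### Proof of Theorem 1(b)

Fix $0<\varepsilon<\beta$, and put $\alpha'=\alpha+\varepsilon$ and $\beta'=\beta-\varepsilon$. Then $0<\beta'<\alpha'<\pi/2$. Define
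$$\nu'=e_{\pi/2-\alpha'},\qquad k=\frac{|OA|\sin\alpha'\,(\cot\beta'-\cot\alpha')}{2\cos\alpha'},\qquad\rho'=-k\cos\gamma .$$
Let $c=-k\tau_1$. Its orthogonal projection onto $\mathbb R\tau_2$ is $c'=\rho'\tau_2$. By the law of sines, as $\varepsilon\to0$,
$$\rho'\to|OB|\,\frac{\sin(\alpha-\beta)\cos(\alpha+\beta)}{\sin2\alpha}=\rho.$$

Take $K=K_1\cap K_2\cap K_3$, where
$$K_1=\{P\cdot\tau_1\le0\},\qquad K_2=\{P\cdot\nu'\ge0\},\qquad K_3=\{P\cdot c\le1,\ P\cdot c'\le1\}.$$
Every $K$-pair has $\xi=e_\theta$ with $\pi/2\le\theta\le\pi-\alpha'$. Hence $\nu\cdot\xi>0$, which gives (D). Also $P\cdot n_1>0$, so $x\notin\Gamma_1$. We check (N) for each factor.

*The set $K_1$* accepts $-n_1$ and $-n_2$. If $P\in\partial K_1$, then $\xi=n_1$. Thus $P\cdot n_2>0$, and $x$ lies on neither side.

*The set $K_2$* accepts $n_2$, because $n_2\cdot\nu'=\cos\beta'>0$. Let $P\in\partial K_2$, so that $\xi=e_{\pi-\alpha'}$. We claim that $y$ lies on neither side. Since $\xi\cdot n_2=-\sin\beta'<0$, we have $y\notin\Gamma_2$. Suppose that $y\in\Gamma_1$. Then $|y|<|OA|$ by (D), so
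$$\eta:=\nu'\cdot y=\nu'\cdot x<|OA|\sin\alpha'.$$
On the segment $\overline\Sigma\cap\{\nu'\cdot z=\eta\}$, the function $\xi\cdot z$ ranges from $-\eta\cot\alpha'$, attained at $y$, to $\eta\cot\beta'$. Therefore
$$p=\tfrac12\,\xi\cdot(x+y)\le\tfrac\eta2(\cot\beta'-\cot\alpha')<k\cos\alpha'=\xi\cdot c.$$
This contradicts $P\cdot c\le1$.

*The set $K_3$* accepts $\pm n_2$, because the projection $\pi$ onto $\mathbb R\tau_2$ satisfies $\pi P\cdot c=\pi P\cdot c'=P\cdot c'$. It accepts $-n_1$, because $n_1\cdot c=0$ and $n_1\cdot c'>0$. Since $x\notin\Gamma_1$, nothing more is required.

By Proposition 8, $u>0$ on $\Gamma_N$, so case 3 of Theorem 3 applies. Let $y\in\Omega$ with $y\cdot\tau_2>\rho'$, and let $x=y+t\tau_2$ with small $t>0$. Then $P=\tau_2/p$ with $p>\rho'$, so $P\in K$ and $u(x)\le u(y)$.

Letting $\varepsilon\to0$, we obtain $\partial_{\tau_2}u\le0$ in $\Omega\cap\{z\cdot\tau_2>\rho\}$. By Lemma 6, $\partial_{\tau_2}u(t\tau_2)<0$ for $\rho<t<|OB|$. Together with (a), this locates the critical points. A maximum point other than $O$ is a critical point, by the Neumann condition. ∎

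### Proof of Theorem 1(c)

If $\alpha=\beta$, then $\rho=0$, and $O$ is the maximum point by (b).

Let $\alpha>\beta$. That $O$ is not a maximum point can be deduced from (a) and [LY, Lemma 5.3]; we give a direct proof. Let $\sigma$ be the reflection in the bisector $\mathbb Rm$, and let $\Omega_1=\Omega\cap\{\theta<\gamma/2\}$. Then $\sigma\Omega_1\subset\Omega$.

For $x\in\Omega_1$ and $t<1$ close to $1$, the pair $(x,t\sigma x)$ satisfies (8). Hence $w=u\circ\sigma-u\ge0$ in $\Omega_1$. Since $|OA|<|OB|$, we have $\sigma A\in G$, so $w(A)>0$. By the strong maximum principle, $w>0$ in $\Omega_1$.

Put $\omega=\pi/\gamma\in(1,2)$. For small $r$, define
$$a(r)=\int_0^\gamma\big(u(O)-u(re_\theta)\big)\,d\theta,$$
$$b(r)=\int_0^\gamma\big(u(O)-u(re_\theta)\big)\cos\omega\theta\,d\theta=\int_0^{\gamma/2}w(re_\theta)\cos\omega\theta\,d\theta>0.$$
Both tend to $0$ as $r\to0$. The equation and the Neumann condition give $(ra')'=O(r)$, and hence $a=O(r^2)$. They also give
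$$b''+\frac{b'}r-\frac{\omega^2}{r^2}b=\int_0^{\gamma/2}\big(f(u)-f(u\circ\sigma)\big)\cos\omega\theta\,d\theta\le Lb.$$

Fix $\mu\in(\omega,2)$ and a small $r_0$ with $Lr_0^2\le\mu^2-\omega^2$. On $(0,r_0)$, the function $r^\mu$ satisfies the reverse differential inequality. By the maximum principle, $b(r)\ge b(r_0)(r/r_0)^\mu$. If $O$ were a local maximum point, we would have $b\le a=O(r^2)$ for small $r$. This is impossible because $\mu<2$.

The maximum is therefore attained inside the side $OB$, and it exceeds both $u(O)$ and $u(B)$. On that side $\nabla u=(\partial_{\tau_2}u)\tau_2$, and $\partial_{\tau_2}u$ takes both signs. So $\partial_eu\le0$ in $\Omega$ forces $e\cdot\tau_2=0$, and then (a) gives $e=n_2$. ∎

### Proof of Theorem 1(d)

We use a nodal domain argument in the manner of [CC] and [LY, §6].

Testing with $(u-\varepsilon)^+$ shows that $u\in H^1(\Omega)$. The function $\Delta u$ is bounded, the Neumann–Neumann angle is less than $\pi$, and both mixed angles are less than $\pi/2$. Under these conditions $u\in W^{2,t}(\Omega)$ for some $t>2$ [Gr, §4.4]. Thus $u\in C^1(\overline\Omega)$, and the boundary conditions force $\nabla u=0$ at the three vertices.

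The function $v=\partial_{\tau_2}u$ solves $\Delta v+f'(u)v=0$ and extends evenly across $OB$. On the open side $OA$, we have $v=\cos\gamma\,\partial_{\tau_1}u>0$.

By [GNN, Lemma 2.1], near a point of a smooth Dirichlet boundary, a positive solution has negative derivative inside the domain in any fixed strictly outward direction. Hence $v<0$ in $\Omega$ near each point of the open side $AB$. Let $D_+$ and $D_-$ be the components of $\Omega\cap\{v\ne0\}$ adjacent to $OA$ and $AB$, respectively.

There is no other component $D$. Otherwise, testing the equation for $v$ with $(|v|-\varepsilon)^+1_D$ and letting $\varepsilon\to0$ shows that the stability form vanishes at $\varphi=|v|1_D$. Then $\varphi$ minimizes that form, so it solves the linearized equation in $\Omega$. Since $\varphi\ge0$ vanishes on $D_+$, this contradicts the strong maximum principle.

Let $z$ be a zero of $v$ on the open side $OB$. By [HW], the leading term of $v$ at $z$ is a nonzero homogeneous harmonic polynomial of some degree $j\ge1$. By evenness it is a multiple of $r^j\cos j\theta$, with $\theta$ measured from $OB$. So there are $j+1$ short segments from $z$ into $\Omega$ on which $v$ has alternating signs.

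Suppose that there are two zeros, or one zero with $j\ge2$. Order the segments from $O$ to $B$, using angular order at a common endpoint. Then some negative segment precedes a positive one. Continue the negative segment within $D_-$ to $AB$, and the positive segment within $D_+$ to $OA$. By the Jordan curve theorem these two arcs meet in $\Omega$, which is impossible.

Hence the maximum point is the only zero of $v$ on the open side $OB$, and $\partial_{\tau_2}^2u\ne0$ there. At this point $\partial_{\tau_2}\partial_{n_2}u=0$ by the Neumann condition, and $\partial_{n_2}^2u<0$ by (a) and Hopf's lemma. So the Hessian is nondegenerate. By (a), there are no other critical points in $G\setminus\{O\}$. ∎

## 4. Proof of Theorem 2

**(a)** Take $K=\mathbb R^N$. Condition (N) is vacuous, and (D) holds because $|y|<|x|\le R$. By case 2 of Theorem 3, $u(x)<u(y)$ for all $x,y\in\Omega$ with $|y|<|x|$. If $|x|=|y|$, apply this to $(x,ty)$ and $(y,tx)$ and let $t\uparrow1$. This gives $u(x)=u(y)$.

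**(b)** Take $K=C_\varepsilon\cap\overline B_r$ as in Lemma 7. Condition (D) holds by assumption. Apply case 3 of Theorem 3, with $r$ large and then $\varepsilon$ small. We obtain $u(x)<u(y)$ whenever $x\in\overline G$, $y\in\overline\Sigma$, $|y|<|x|$ and $y\cdot m<x\cdot m$.

Taking $x=y+tm$ gives the monotonicity. If $|x|=|y|$ and $x\cdot m=y\cdot m$, the limiting argument in (a) gives $u(x)=u(y)$.

**(c)** Write $\Sigma=\{z:n_i\cdot z>0,\ i=1,\dots,N\}$ with unit vectors $n_i$. After scaling, $G=\overline\Sigma\cap\{\nu\cdot z<1\}$. The regular normals are the $n_i$, and the angle condition says that $n_i\cdot n_j\le0$ for $i\ne j$.

Let $\pi_i$ be the orthogonal projection onto $n_i^\perp$. For $z\in\overline\Sigma$ and $j\ne i$,
$$n_j\cdot\pi_iz=n_j\cdot z-(n_i\cdot z)(n_i\cdot n_j)\ge0.$$
Hence $\pi_i\overline\Sigma\subset\overline\Sigma$. Since $\pi_i$ is self-adjoint, also $\pi_i\Sigma^*\subset\Sigma^*$. So both $K=\overline\Sigma$ and $K=\Sigma^*$ satisfy (N).

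Because $G$ is bounded, $\nu\cdot P>0$ on $\overline\Sigma\setminus\{0\}$. Thus (D) holds for $K=\overline\Sigma$. Case 3 of Theorem 3, applied to the pairs $(x,tx)$ with $0\le t<1$, gives strict decrease along rays.

If the foot of the altitude is interior to $\Gamma_D$, then $\nu\in\Sigma$. Hence $\nu\cdot P>0$ on $\Sigma^*\setminus\{0\}$, and (D) holds for $K=\Sigma^*$. Since $\nu\in\Sigma^*$, the pairs $(y+t\nu,y)$ give $\partial_\nu u\le0$ in $\Omega$. Lemma 6 makes this inequality strict. ∎
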